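\documentclass[11pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\rev}{\rightleftharpoons}

\begin{document}
\title{Recognizing endotactic reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A reaction network is endotactic, or strongly endotactic, if its reactions
point inward in a sense that must hold for every direction in the space of
complexes. We determine the computational complexity of both properties.
Strongly endotactic networks can be recognized in polynomial time, for any
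number of species. Recognizing endotactic networks is coNP-complete, even
for bimolecular networks with a single irreversible reaction. For a network
of size $N$ with $s$ species and rank $\sigma$, we solve the latter problem
in time $\frac{s!}{(s-\sigma)!}N^{O(1)}$. Under the Exponential Time
Hypothesis, both the dependence on $s$ and the dependence on $\sigma$ are
optimal up to a constant factor in the exponent.

\vskip 0.3cm
\noindent \textbf{Keywords:} chemical reaction network, endotactic,
permanence, source polytope, siphon, computational complexity
\end{abstract}

\section{Introduction}

A chemical reaction system is ``permanent'' if the concentrations of its
species eventually stay between positive bounds that depend on the initial
state only through the conserved quantities. Since rate constants are rarely
known, one would like to infer permanence from the network alone. Craciun,
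Nazarov and Pantea~\cite{CNP} introduced \emph{endotactic} networks for this
purpose. They conjectured that all such networks are permanent, and they
proved this for two species. Gopalkrishnan, Miller and Shiu~\cite{GMS}
proved permanence, for any number of species, for the subclass of
\emph{strongly endotactic} networks. That subclass also underlies the large
deviations theory of~\cite{ADE}. Both definitions quantify over all vectors
in a real vector space, so it is not evident how to check them. This paper
determines how hard that task is.

For two species, a finite ``parallel sweep test'' was given in~\cite{CNP}.
For networks whose reactions have order at most one, Xu~\cite{Xu} found a
characterization in terms of the reaction graph. The first general
algorithms are due to Johnston, Pantea and Donnell~\cite{JPD}, who expressed
each of the two properties by a mixed-integer linear program. These programs
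have binary variables for every reaction, and they come with no polynomial
bound on the running time. To our knowledge, neither a polynomial-time
algorithm nor a hardness result was known for either property.

Section~\ref{sec:prelim} contains the definitions, along with a necessary
condition that can be checked by linear programming. Our algorithms appear
in Section~\ref{sec:alg}. Theorem~\ref{thm:strong} reduces the strongly
endotactic property to the inspection of one face of a polytope for each
source complex, and it follows that this property can be decided in
polynomial time. Theorem~\ref{thm:flats} gives a test for the endotactic
property that takes time $\frac{s!}{(s-\sigma)!}N^{O(1)}$, where $s$ is the
number of species, $\sigma$ is the dimension of the stoichiometric subspace,
and $N$ is the size of the input. Section~\ref{sec:hard} is devoted to lower
bounds. By Theorem~\ref{thm:conp}, recognizing endotactic networks is
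coNP-complete already when all complexes consist of two molecules, and
Theorem~\ref{thm:eth} shows that the running time above is essentially best
possible.

We close the Introduction with three small networks that display the
geometry behind the algorithms.

\begin{example}\label{ex:LV}
The reversed Lotka--Volterra network of \cite[\S 2]{GMS} is
\[
2X \to X, \qquad 0 \to Y, \qquad 2Y \to X+Y .
\]
Its source complexes $2X$, $0$ and $2Y$ are the vertices of a triangle. The
reaction at $2X$ points toward $0$, the reaction at $0$ points toward $2Y$,
and the reaction at $2Y$ points toward $2X$. Hence some reaction leaves each
proper face of the triangle, and the network is strongly endotactic. \qed
\end{example}

\begin{example}\label{ex:square}
The complexes of the network
\[
0 \rev A+B, \qquad A \rev B
\]
are the vertices of a square. Following the reactions from a vertex, we
reach only the opposite vertex. However, no proper face contains two
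opposite vertices, so this network is strongly endotactic too. Our first
algorithm alternates between these two steps: follow the reactions, and pass
to the smallest face containing what has been reached. \qed
\end{example}

\begin{example}\label{ex:JPD}
The following network appears in \cite[Figure 1]{JPD}:
\[
Y \rev 0, \qquad X \to 2X \to X+Y \to 0 .
\]
No reaction points out of the convex hull of the sources. Now delete the two
reactions that are parallel to the $Y$-axis, and project the others onto the
$X$-axis. The remaining sources span the interval $[1,2]$, and the reaction
$X+Y\to 0$ points out of it. This shows that the network is not endotactic.
Our second algorithm searches for such a projection. \qed
\end{example}

\section{Reaction networks, source polytopes, and inward reactions}
\label{sec:prelim}

A \emph{reaction network} $G$ on $s$ species is a non-empty set of $m$
\emph{reactions} $y\to y'$, where $y$ and $y'$ are distinct vectors in
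$\Z_{\geq 0}^s$, called \emph{complexes}. A reaction $r=(y\to y')$ has
\emph{source} $y_r=y$ and \emph{reaction vector} $v_r=y'-y$. The reaction
vectors span the \emph{stoichiometric subspace} $L$, whose dimension
$\sigma$ is the \emph{rank} of $G$. We write $\mathcal S$ for the set of
sources and $n$ for its cardinality. The \emph{size} $N$ of $G$ is the
length of the list of reactions, with the complexes written as vectors in
binary. Our algorithms apply without change to complexes with rational
coordinates.

The \emph{source polytope} $Q$ is the convex hull of $\mathcal S$. For
$w\in\R^s$, let $Q^w$ be the face of $Q$ on which $y\mapsto w\cdot y$ is
maximal. By a face we always mean a non-empty one, so the faces are exactly
the sets $Q^w$, including $Q^0=Q$. The linear space parallel to the affine
span of a face $F$ is denoted by $\dir F$.

Fix $w\in \R^s$. We call a reaction $r$ \emph{rising}, \emph{level} or
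\emph{falling} according to whether $w\cdot v_r$ is positive, zero or
negative. The network is \emph{endotactic} if the following holds for every
$w$: among the reactions that are not level, those with the largest value of
$w\cdot y_r$ are all falling. It is \emph{strongly endotactic} if, in
addition, for every $w\notin L^\perp$ some falling reaction has its source
on $Q^w$. These are the definitions of \cite[\S 3.2]{GMS}.

A \emph{witness} is a pair $(w,r_0)$ such that the reaction $r_0$ is rising
and every reaction $r$ with $w\cdot y_r>w\cdot y_{r_0}$ is level. Thus $G$
is endotactic if and only if it has no witness.

We shall use the following standard facts from linear programming
\cite{Schrijver}. Let $U$ be a subspace of $\R^s$ and let
$v,a_1,\dots,a_p\in\R^s$. By Farkas' Lemma, exactly one of two alternatives
holds:
\begin{enumerate}
\item[(a)] $v\in U+\cone\{a_1,\dots,a_p\}$;
\item[(b)] some $w\in U^\perp$ satisfies $w\cdot v>0$ and $w\cdot a_i\le 0$
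for all $i$.
\end{enumerate}
For rational data, one can decide in polynomial time which alternative
holds. In case (a) one can also find a representation of $v$ that uses at
most $s-\dim U$ of the vectors $a_i$.

We say that $G$ is \emph{inward} if every reaction vector can be written as
\begin{equation}\label{eq:rep}
v_r \;=\; \sum_{z\in\mathcal S\setminus\{y_r\}} \lambda_{rz}\,(z-y_r)
\qquad\text{with all } \lambda_{rz}\ge 0 .
\end{equation}
This can be checked by solving $m$ linear programs.

\begin{lem}\label{lem:inward}
Every endotactic network is inward.
\end{lem}

\begin{proof}
If \eqref{eq:rep} has no solution for some reaction $r$, then Farkas' Lemma
gives a vector $w$ with $w\cdot v_r>0$ and $w\cdot z\le w\cdot y_r$ for all
sources $z$. The pair $(w,r)$ is a witness.
\end{proof}

For an inward network we fix one representation \eqref{eq:rep} of each
reaction vector. The \emph{source graph} is the directed graph on
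$\mathcal S$ that has an arc from $y_r$ to $z$ whenever $\lambda_{rz}>0$.
The idea of replacing reactions by reactions between sources appears
in~\cite{ABCJ}. The source graph depends on our choices, but the next lemma
shows that the faces it leaves do not.

\begin{lem}\label{lem:face}
Let $G$ be inward, and let $r$ be a reaction with source on the face
$F=Q^w$. Then $r$ is not rising, and the following are equivalent:
\begin{enumerate}
\item $r$ is level;
\item every source $z$ with $\lambda_{rz}>0$ lies on $F$;
\item $v_r\in\dir F$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $w\cdot v_r=\sum_z\lambda_{rz}\, w\cdot(z-y_r)$. Each number
$w\cdot(z-y_r)$ is non-positive, and it is zero exactly when $z\in F$. Hence
$w\cdot v_r\le 0$, and 1 implies 2. By \eqref{eq:rep}, 2 implies 3. Finally,
3 implies 1 because $w$ is orthogonal to $\dir F$.
\end{proof}

A face $F$ is \emph{closed} if $v_r\in\dir F$ for every reaction $r$ with
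source on $F$. For an inward network, Lemma~\ref{lem:face} says that
\emph{a face is closed if and only if no arc of the source graph leaves it}.
In particular, $Q$ is closed, and a non-empty intersection of closed faces
is closed. Each source $y$ therefore lies on a unique smallest closed face,
which we denote by $F(y)$.

\section{Closed faces and flats}\label{sec:alg}

We begin with the strongly endotactic property. It is known that this
property can be phrased as a condition on all faces of the source polytope;
see \cite[\S 3.2]{GMS} and \cite[\S 2]{CDJY}. The number of faces may be
exponential in $N$. Our first main result is that the $n$ faces $F(y)$
suffice, and that they can be found without listing the others.

\begin{thm}\label{thm:strong}
A network $G$ is strongly endotactic if and only if it is inward and
$L\subseteq\dir F(y)$ for every source $y$. This can be decided in time
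polynomial in $N$, by solving at most $m+n^3$ linear programs.
\end{thm}

The decision procedure is the following. Step 2 is a version of forward
chaining for Horn formulas~\cite{DG}, in which some of the implications are
supplied by linear programming.

\begin{alg}\label{alg:strong}
To decide whether $G$ is strongly endotactic:
\begin{enumerate}
\item Solve \eqref{eq:rep} for each reaction. If one of these systems is
infeasible, answer ``no''. Otherwise form the source graph.
\item For each source $y$, start with $A=\{y\}$ and repeat the following two
operations until neither changes $A$.
\begin{enumerate}
\item Add to $A$ all sources reachable from $A$ in the source graph.
\item Add to $A$ all sources on the smallest face of $Q$ containing $A$.
\end{enumerate}
Call the final set $A(y)$.
\item Answer ``yes'' if $L\subseteq\operatorname{span}\{z-y: z\in A(y)\}$
for every source $y$, and answer ``no'' otherwise.
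\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Suppose that $G$ is strongly endotactic. It is inward by
Lemma~\ref{lem:inward}. Let $F$ be a closed face and $y\in F$. The vectors
$w$ with $Q^w=F$ are those vectors in $(\dir F)^\perp$ that satisfy
$w\cdot z<w\cdot y$ for all sources $z\notin F$. They form a non-empty open
subset of $(\dir F)^\perp$. For each such $w$, all reactions with source on
$Q^w$ are level, so $w\in L^\perp$ by the definition of strongly endotactic.
It follows that $(\dir F)^\perp\subseteq L^\perp$, that is,
$L\subseteq\dir F$. This applies in particular to $F=F(y)$.

Conversely, suppose that $G$ is inward and that $L\subseteq\dir F(y)$ for
all sources $y$. If $w\in L^\perp$, then all reactions are level and there
is nothing to check. Let $w\notin L^\perp$, and choose a source $y$ on
$Q^w$. If $Q^w$ were closed, we would have
$L\subseteq\dir F(y)\subseteq\dir Q^w\subseteq w^\perp$. So $Q^w$ is not
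closed. By Lemma~\ref{lem:face}, some reaction with source on $Q^w$ is
falling, and no reaction with source on $Q^w$ is rising. Among the reactions
that are not level, those with the largest value of $w\cdot y_r$ thus have
their sources on $Q^w$, and they are all falling. Hence $G$ is strongly
endotactic.

It remains to analyze Algorithm~\ref{alg:strong}. Throughout Step 2 the set
$A$ stays inside $F(y)$, because $F(y)$ is a face that no arc leaves. The
final set $A(y)$ is the set of all sources on some face, and no arc leaves
that face. Hence $A(y)=\mathcal S\cap F(y)$, and Step 3 tests the stated
condition. To perform operation (b), note that a source $z$ lies outside the
smallest face containing $A$ if and only if the linear system
\[
w\cdot a=\theta \ \ (a\in A), \qquad
w\cdot z'\le\theta \ \ (z'\in\mathcal S), \qquad
w\cdot z\le\theta-1
\]
has a solution $(w,\theta)$. For each of the $n$ sources $y$ there are at
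most $n$ rounds, and each round requires at most $n$ such systems. All these
linear programs, as well as the linear algebra in Step 3, have size
polynomial in $N$.
\end{proof}

\begin{example}
In Example~\ref{ex:LV} the source graph is a directed triangle, so operation
(a) alone reaches every source. In Example~\ref{ex:square} both operations
are needed. The same happens for the $s$ pairs
$\mathbf 1+e_i\rev\mathbf 1-e_i$, where $\mathbf 1$ is the all-ones vector.
Here $Q$ is a cross-polytope with $2^s$ facets, and a single round shows that
$F(y)=Q$.

A strongly endotactic network can have proper closed faces. For the network
$A\rev B$, $\,A+C\rev B+C$, the faces $F(y)$ are two opposite edges of a
parallelogram, and both are parallel to the line $L$. \qed
\end{example}

Closed faces generalize a familiar notion. A non-empty set of species is a
\emph{siphon} if every reaction whose product contains one of them also has
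one of them in its source~\cite{ADS}. Suppose that every complex consists of
two molecules and that $2X$ is a source for every species $X$. Then $Q$ is a
simplex, its faces are indexed by sets of species, and a proper face is
closed exactly when the omitted species form a siphon. This special case
already gives a matching hardness result.

\begin{prop}
Recognizing strongly endotactic networks is P-complete under
logarithmic-space reductions.
\end{prop}

\begin{proof}
We reduce from solvability of path systems, which is
P-complete~\cite{Cook}. The input consists of items $1,\dots,p$, a non-empty
set of items called axioms, rules of the form ``$a$ and $b$ imply $c$'' with
$c\notin\{a,b\}$, and a goal $g$. The question is whether $g$ can be derived
from the axioms. Take species $X_0,\dots,X_p$ and the reactions
\begin{align*}
2X_i&\to X_0+X_i \quad (i\ge1), &
2X_0&\to X_0+X_a \quad (a \text{ an axiom}),\\
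2X_g&\to X_g+X_i \quad (i\neq g), &
X_a+X_b&\to 2X_c \quad (\text{one for each rule}).
\end{align*}
All complexes lie in the simplex $Q$, so the network is inward, and
$L=\dir Q$. The index set of any closed face contains $0$, and hence all
derivable items. If $g$ is derivable, then $Q$ is the only closed face.
Otherwise $0$ and the derivable items index a proper closed face, which is
$F(2X_0)$. Now apply Theorem~\ref{thm:strong}.
\end{proof}

We turn to the endotactic property. A \emph{flat} of $G$ is a linear
subspace spanned by a set of reaction vectors, possibly the empty set. For a
flat $U$ and a reaction $r_0$, consider the condition
\begin{equation}\label{eq:flat}
v_{r_0}\;\in\; U+\cone\bigl\{\,y_r-y_{r_0} \;:\; r\in G,\ v_r\notin U\,\bigr\}.
\end{equation}
It holds for all $r_0$ precisely when the network obtained by deleting the
reactions parallel to $U$ and projecting to $\R^s/U$ is inward.

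\begin{thm}\label{thm:flats}
A network $G$ is endotactic if and only if \eqref{eq:flat} holds for every
flat $U$ and every reaction $r_0$. This can be decided in time
$\frac{s!}{(s-\sigma)!}\,N^{O(1)}$.
\end{thm}

The number of flats can grow like $m^{\sigma-1}$. The following search
visits a number of flats, for each $r_0$, that is bounded independently
of~$m$.

\begin{alg}\label{alg:flats}
For each reaction $r_0$, call the procedure below with $U=\{0\}$. If no call
stops the computation, answer that $G$ is endotactic.
\begin{enumerate}
\item If \eqref{eq:flat} fails, stop and answer that $G$ is not endotactic.
\item Otherwise find a set $B$ of at most $s-\dim U$ reactions, none of
whose vectors lies in $U$, such that
$v_{r_0}\in U+\cone\{y_r-y_{r_0}: r\in B\}$.
\item For each $r\in B$, call the procedure with the flat $U+\R v_r$.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:flats}]
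Suppose that \eqref{eq:flat} fails. By Farkas' Lemma there is $w\in U^\perp$
such that $r_0$ is rising and $w\cdot y_r\le w\cdot y_{r_0}$ whenever
$v_r\notin U$. Every reaction with $w\cdot y_r>w\cdot y_{r_0}$ has its
vector in $U$ and is therefore level. So $(w,r_0)$ is a witness.

Conversely, let $(w,r_0)$ be a witness. We claim that the search for $r_0$
reaches a flat at which \eqref{eq:flat} fails. Consider a call with
$U\subseteq w^\perp$, such as the initial one. If \eqref{eq:flat} holds,
then the set $B$ of Step 2 satisfies
\[
0\;<\;w\cdot v_{r_0}\;=\;\sum_{r\in B}\mu_r\; w\cdot(y_r-y_{r_0})
\]
for some numbers $\mu_r\ge0$. Hence $w\cdot y_r>w\cdot y_{r_0}$ for some
$r\in B$. This reaction is level, so Step 3 makes a call with the strictly
larger flat $U+\R v_r\subseteq w^\perp$. Since the dimension cannot increase
forever, the claim follows. This proves both the criterion and the
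correctness of the algorithm.

A call at depth $k$ has $\dim U=k\le\sigma$, and it makes at most $s-k$
calls at depth $k+1$. The total number of calls is thus at most
$m(\sigma+1)\,s!/(s-\sigma)!$. Each flat is given by a basis of reaction
vectors, so Steps 1 and 2 take time polynomial in $N$.
\end{proof}

\begin{example}
In Example~\ref{ex:JPD}, let $r_0$ be the reaction $X+Y\to0$. Its product is
the source of $0\to Y$, so in the initial call we may take $B=\{0\to Y\}$.
In the next call $U$ is the $Y$-axis and \eqref{eq:flat} fails. The
resulting witness has $w=(-1,0)$. \qed
\end{example}

When the sources are affinely independent, no search is needed. This
includes all networks in which each source has at most one molecule. For
those networks the next statement is a variant of the characterization of
Xu~\cite{Xu}. We include it to show that the hardness result of the next
section starts at the lowest possible order.

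\begin{prop}\label{prop:first}
A network with affinely independent sources is endotactic if and only if it
is inward and every arc of its source graph lies on a directed cycle. This
can be decided in polynomial time.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:inward} we may assume that the network is inward. Suppose
that $\lambda_{rz}>0$ and that $y_r$ is not in the set $A$ of sources
reachable from $z$. Let $w$ be the linear part of an affine function that
equals $1$ on $A$ and $0$ on the other sources. By \eqref{eq:rep}, the
reaction $r$ is rising and all reactions with source in $A$ are level. So
$(w,r)$ is a witness.

Now suppose that every arc lies on a cycle and that $(w,r_0)$ is a witness.
The set $A$ of sources reachable from $y_{r_0}$ is strongly connected. Let
$A'$ be the subset of $A$ on which $w$ is maximal. Since $r_0$ is rising,
\eqref{eq:rep} shows that $y_{r_0}\notin A'$. All reactions with source in
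$A'$ are therefore level, and by \eqref{eq:rep} no arc leaves $A'$. This
contradicts strong connectivity.
\end{proof}

\section{Networks that are hard to test}\label{sec:hard}

Every reversible network is endotactic. In this section we show that adding
a single reaction makes the recognition problem hard. We write
$t^+=\max(t,0)$.

\begin{lem}\label{lem:relu}
Let $G$ consist of reversible pairs $a\rev b$ and one further reaction
$y_0\to y_0'$. Then $G$ fails to be endotactic if and only if some
$w\in\R^s$ satisfies $w\cdot(y_0'-y_0)=1$ and
\begin{equation}\label{eq:relu}
\bigl(w\cdot(a-y_0)\bigr)^+\;=\;\bigl(w\cdot(b-y_0)\bigr)^+
\qquad\text{for every pair } a\rev b .
\end{equation}
\end{lem}

\begin{proof}
If a reaction in a reversible pair is rising, then its reverse has a higher
source and is not level. So the reaction in any witness is $y_0\to y_0'$,
and we may scale $w$ so that $w\cdot(y_0'-y_0)=1$. Such a vector $w$ gives a
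witness if and only if, for each pair, either $w\cdot a=w\cdot b$ or both
numbers are at most $w\cdot y_0$. This is condition \eqref{eq:relu}.
\end{proof}

\begin{thm}\label{thm:conp}
Recognizing endotactic networks is coNP-complete. It remains so for networks
in which every complex consists of exactly two molecules and all reactions
but one are reversible.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:flats}, a network that is not endotactic has a
certificate consisting of a reaction and a basis of a flat, and this
certificate is checked by one linear program. So the problem is in coNP.

For hardness we use positive one-in-three satisfiability. An instance is a
family of three-element subsets $\{i,j,k\}$ of $\{1,\dots,p\}$, called
clauses. The question is whether some $x\in\{0,1\}^p$ satisfies
$x_i+x_j+x_k=1$ for every clause. This problem is NP-complete; see
\cite{Schaefer} and \cite[Problem LO4]{GJ}.

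Our network has the $4p+2$ species $O$, $T$ and
$X_i,\bar X_i,Y_i,\bar Y_i$ for $1\le i\le p$. Its irreversible reaction is
\[
2\,O\;\to\;O+T .
\]
For each index $i$ it has the five pairs
\begin{gather}
X_i+\bar X_i\rev O+T, \label{eq:sum}\\
X_i+O\rev Y_i+O, \qquad 2X_i\rev Y_i+T, \label{eq:pos}\\
\bar X_i+O\rev\bar Y_i+O, \qquad 2\bar X_i\rev\bar Y_i+T, \label{eq:neg}
\end{gather}
and for each clause $\{i,j,k\}$ with $i<j<k$ it has the pair
\begin{equation}\label{eq:clause}
X_i+X_j\rev\bar X_k+O .
\end{equation}
We claim that the instance has a solution if and only if this network is not
endotactic.

All complexes have two molecules, so adding a multiple of $\mathbf 1$ to $w$
does not affect the conditions of Lemma~\ref{lem:relu}. We may thus assume
that $w$ has coordinate $0$ at $O$ and coordinate $1$ at $T$. Denote its
other coordinates by $x_i,\bar x_i,\eta_i,\bar\eta_i$. Condition
\eqref{eq:relu} now reads $(w\cdot a)^+=(w\cdot b)^+$.

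Suppose that it holds for all pairs. If $x_i>0$, then \eqref{eq:pos} gives
$\eta_i=x_i$ and $2x_i=\eta_i+1$, and so $x_i=1$. In the same way,
$\bar x_i>0$ implies $\bar x_i=1$ by \eqref{eq:neg}. From \eqref{eq:sum} we
get $x_i+\bar x_i=1$. One of these two numbers is positive, so it equals $1$
and the other equals $0$. Both sides of \eqref{eq:clause} now have
non-negative value, whence $x_i+x_j=\bar x_k=1-x_k$. Thus $x$ solves the
instance.

Conversely, given a solution $x$, put $\bar x_i=1-x_i$, $\eta_i=2x_i-1$ and
$\bar\eta_i=2\bar x_i-1$. The first pair in \eqref{eq:pos} and the first
pair in \eqref{eq:neg} take the values $(1,1)$ or $(0,-1)$, and all other
pairs are level. So \eqref{eq:relu} holds.
\end{proof}

A network is called \emph{lower endotactic} if the endotactic condition
holds for all $w$ with non-positive coordinates~\cite{CNP,JPD}. For the
networks in the proof, any $w$ can be made non-positive by subtracting a
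multiple of $\mathbf 1$. Recognizing lower endotactic networks is therefore
coNP-hard as well.

\begin{example}
Let $p=4$ and take all four possible clauses. Adding their equations gives
$3(x_1+x_2+x_3+x_4)=4$, so there is no solution. The resulting network, with
$18$ species, $24$ reversible pairs and one irreversible reaction, is
endotactic. If we delete the pair $X_2+X_3\rev\bar X_4+O$, then
$x=(1,0,0,0)$ becomes a solution and the network ceases to be endotactic.
\qed
\end{example}

The running time in Theorem~\ref{thm:flats} is bounded both by
$2^{O(s\log s)}N^{O(1)}$ and by $N^{O(\sigma)}$. We finally show that
neither exponent can be improved by more than a constant factor. The
\emph{Exponential Time Hypothesis} (ETH) of~\cite{IPZ} asserts that, for
some $\delta>0$, no algorithm decides 3-SAT on $p$ variables in time
$O(2^{\delta p})$. We use two of its known consequences, where
$[k]=\{1,\dots,k\}$.
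\begin{itemize}
\item Given a graph on the vertex set $[k]\times[k]$, one cannot decide in
time $2^{o(k\log k)}$ whether there is a permutation $\pi$ of $[k]$ such
that the vertices $(i,\pi(i))$ form a clique. This is due to Lokshtanov,
Marx and Saurabh~\cite{LMS}.
\item For any computable function $\phi$, one cannot decide in time
$\phi(k)\,p^{o(k)}$ whether a graph on $p$ vertices has a clique of size
$k$. This is due to Chen, Huang, Kanj and Xia~\cite{CHKX}.
\end{itemize}

\begin{thm}\label{thm:eth}
Assume ETH. Then endotactic networks cannot be recognized in time
$2^{o(s\log s)}N^{O(1)}$, nor in time $\phi(\sigma)N^{o(\sigma)}$ for any
computable function $\phi$. Both statements hold for networks with only one
irreversible reaction.
\end{thm}

\begin{proof}
We first restate Lemma~\ref{lem:relu} in a convenient form. Consider a
finite system of equations $f^+=g^+$, where $f\neq g$ are affine functions
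on $\R^d$ with integer coefficients. Represent each function by its
coefficient vector in $\Z^{d+1}$, with the constant term first. Translate
all these vectors, and those of the constant functions $0$ and $1$, by a
common vector so that they become non-negative. Form the network on $d+1$
species that has a pair $f\rev g$ for each equation, together with the
reaction from the function $0$ to the function $1$. The vectors $w$ in
Lemma~\ref{lem:relu} have the form $(1,z)$, and \eqref{eq:relu} becomes
$f(z)^+=g(z)^+$. So \emph{the system has a real solution if and only if the
network is not endotactic}. An inequality $f\le0$ can be included in such a
system as $f^+=(f-1)^+$, and an equation $f=0$ as $1^+=(1+f)^+$.

\smallskip
\emph{The number of species.} Let a graph on $[k]\times[k]$ be given, with
$k\ge2$. Put $c_i=(2k)^i$ for $0\le i\le k$, and $M=c_k$. For a permutation
$\pi$, let $z^\pi\in\Z^k$ be the point whose coordinate $\pi(i)$ equals
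$c_i$, for all $i\in[k]$. For $S\subseteq[k]$ define
\[
g_S(z)\;=\;\sum_{u\in S}z_u-(c_1+\dots+c_{|S|}).
\]
Then $g_S(z^\pi)$ is a non-negative integer, and it is zero exactly when
$S=\{\pi(1),\dots,\pi(|S|)\}$. For $v\in S$ and $i=|S|$ put
\[
\ell_{S,v}(z)\;=\;z_v-c_{i-1}-1-M\,g_S(z).
\]
Consider the system consisting of $g_{[k]}=0$ and the equations
\begin{equation}\label{eq:perm}
\bigl(M\ell_{S,v}\bigr)^+\;=\;\bigl(M\ell_{S,v}+z_v-c_{|S|}\bigr)^+
\qquad (v\in S\subseteq[k]).
\end{equation}
We claim that its real solutions are exactly the $k!$ points $z^\pi$.

Let $z=z^\pi$ and $i=|S|$. If $g_S(z)=0$ and $v=\pi(i)$, then $z_v=c_i$ and
\eqref{eq:perm} holds. If $g_S(z)=0$ and $v\ne\pi(i)$, then
$z_v\le c_{i-1}$, so $\ell_{S,v}(z)\le-1$. If $g_S(z)\ge1$, then again
$\ell_{S,v}(z)\le-1$, because $z_v\le M$. In the last two cases both sides
of \eqref{eq:perm} vanish. Thus $z^\pi$ is a solution.

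Conversely, let $z$ be a solution, and suppose that $g_S(z)=0$ for a set $S$
of size $i\ge1$. Choose $v\in S$ with $z_v$ maximal. Then
$z_v\ge c_i/i>c_{i-1}+1$. Indeed, the strict inequality reads $2k>2$ for
$i=1$, and for $i\ge2$ it follows from $c_i/i\ge2c_{i-1}$. Hence
$\ell_{S,v}(z)>0$, and \eqref{eq:perm} forces $z_v=c_i$. Consequently
$g_{S\setminus\{v\}}(z)=0$. Starting from $S=[k]$ and repeating this step,
we find that $z=z^\pi$ for some $\pi$. This proves the claim.

Now, whenever $u\in S$, $v\in S'$, $|S|<|S'|$, and the vertices $(|S|,u)$
and $(|S'|,v)$ are not adjacent, we add the inequality
\[
g_S+g_{S\setminus\{u\}}+g_{S'}+g_{S'\setminus\{v\}}\;\ge\;1 .
\]
The point $z^\pi$ violates it exactly when $S$ and $S'$ are initial segments
of the sequence $\pi(1),\dots,\pi(k)$ that end with $u$ and $v$,
respectively. So $z^\pi$ satisfies all these inequalities if and only if the
vertices $(i,\pi(i))$ form a clique. The whole system has $O(k^24^k)$
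equations, with coefficients of $O(k\log k)$ bits. Its network has $s=k+1$
species, and it can be written down in time $2^{O(k)}$. An algorithm with
running time $2^{o(s\log s)}N^{O(1)}$ would thus solve the permutation
clique problem in time $2^{o(k\log k)}$.

\smallskip
\emph{The rank.} Let a graph on $[p]$ and an integer $k\le p$ be given. We
use unknowns $z_i$ and $x_{iv}$, for $i\in[k]$ and $v\in[p]$, and the system
\begin{align}
x_{iv}^+&=(x_{iv}+z_i-v)^+ &&\text{for all } i,v, \label{eq:c1}\\
x_{i1}+\dots+x_{ip}&\ge p^2 &&\text{for all } i, \label{eq:c2}\\
x_{iu}+x_{jv}&\le 2p^2-1
 &&\text{for } i<j \text{ and } u,v \text{ equal or non-adjacent.}
 \label{eq:c3}
\end{align}
Suppose that it has a solution. By \eqref{eq:c2}, for each $i$ there is a
vertex $v_i$ with $x_{iv_i}>0$. By \eqref{eq:c1} we have $v_i=z_i$, so this
vertex is unique, and therefore $x_{iv_i}\ge p^2$. Now \eqref{eq:c3} shows
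that $v_1,\dots,v_k$ form a clique of size $k$. Conversely, given such a
clique, we obtain a solution by setting $z_i=v_i$, $x_{iv_i}=2p^2-p$, and
$x_{iv}=-p$ for $v\ne v_i$.

The network of this system has size polynomial in $p$. Up to sign, its
reaction vectors are the coefficient vectors of the functions $1$ and
$z_i-v$, so its rank is $k+1$. An algorithm with running time
$\phi(\sigma)N^{o(\sigma)}$ would thus decide whether there is a clique of
size $k$ in time $\phi(k+1)\,p^{o(k)}$.
\end{proof}

\section{Conclusion}

Although their definitions differ by a single clause, endotactic and
strongly endotactic networks behave very differently from the point of view
of computation. The hypothesis of the permanence theorem of~\cite{GMS} can
be verified in polynomial time, with linear programs in place of the
mixed-integer programs of~\cite{JPD}. For the larger class of endotactic
networks, Theorem~\ref{thm:conp} rules out a polynomial-time test unless
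$\mathrm{P}=\mathrm{NP}$. It also rules out short, efficiently checkable
certificates of the endotactic property unless
$\mathrm{NP}=\mathrm{coNP}$. In particular, criteria such as
Proposition~\ref{prop:first} should not be expected to extend from first
order to second order. On the other hand, Algorithm~\ref{alg:flats} runs in
polynomial time for networks of bounded rank, however many species they
have.

Our results concern the worst case, and we have not compared the algorithms
with existing software. The networks in the first part of
Theorem~\ref{thm:eth} have large stoichiometric coefficients, and we do not
know whether bimolecular endotactic networks can be recognized in time
$2^{O(s)}$.

\end{document}
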